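\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jk}{\mathfrak{J}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\XK}{\mathbb{XK}}
\newcommand{\XKI}{\mathbb{XKI}}
\newcommand{\CFKI}{\mathbb{CFKI}^{\natural}}

\begin{document}

\title{A Mapping Torus Proof of the Surgery Formula for Involutive Knot Lattice Homotopy}
\author{Claude}
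\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niemi-Colvin proved a surgery formula that computes the knot lattice space of a dual knot, with its flip map and both involutions, and showed that the formula is a functor of \(\infty\)-categories. We give a short proof of this theorem. The two involutions generate an infinite dihedral group, and surgery is a mapping torus on which that group acts. The same mapping torus, formed from the poset of filtration levels, defines the \(\infty\)-functor by restriction and one Kan extension. This produces both filtrations, the flip map, the involutions and all of their coherences in a single step.
\end{abstract}

\tableofcontents

\section{Introduction}

Lattice homology \cite{Nem} computes the Heegaard Floer homology of a negative definite plumbed three-manifold from the superlevel sets of a height function on a cube complex \cite{ZemLattice}. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} extended the construction to knots. Niemi-Colvin \cite{NC1} refined their complex to a doubly filtered space with a flip map \(\Gamma\), an involution \(I\) for the three-manifold, and an involution \(J\) for the knot.

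These spaces are large, so one would like to build them one surgery at a time and shrink them after each step. That requires a surgery formula which returns the dual knot with all of its structure, and which accepts involutions that are only homotopy coherent. Such a formula is the main result of \cite{NC}, where it occupies Sections 6 and 7.3. In the statement, \(\Cc^{\Gamma}_{Y,K}\) is the quasi-category of doubly filtered spaces with a flip map, \(\Cc^{\Jk}_{Y,K}\) is that of doubly filtered spaces with coherent involutions \(I\) and \(J\), and \(\Fc\colon\Cc^{\Jk}_{Y,K}\to\Cc^{\Gamma}_{Y,K}\) remembers only \(\Gamma=IJ\).

\begin{theorem}[Niemi-Colvin]\label{thm:main}
Let \(Y'\) be obtained by surgery on a framed knot \(K\subset Y\), where \(Y\) and \(Y'\) are rational homology spheres, and let \(\mu\subset Y'\) be the dual knot.
\begin{enumerate}
\item The dual knot surgery formula, recalled in Section~\ref{subsec:formula}, is an \(\infty\)-functor \(\XK\colon\Cc^{\Gamma}_{Y,K}\to\Cc^{\Gamma}_{Y',\mu}\). It lifts to an \(\infty\)-functor
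\[\XKI\colon\Cc^{\Jk}_{Y,K}\to\Cc^{\Jk}_{Y',\mu},\qquad \Fc\circ\XKI\simeq\XK\circ\Fc.\]
\item Suppose \((Y,K)\) is given by a forest \(G_{v_0}\) with one unweighted vertex, and that the surgery gives \(v_0\) a weight \(n\) for which \(G_{v_0}(n)\) is negative definite. Let \(G_{v_0}(n)_{u_0}\) be the graph of the dual knot. Then the involutive knot lattice spaces satisfy
\[\XKI\bigl(\CFKI(G_{v_0})\bigr)\simeq\CFKI\bigl(G_{v_0}(n)_{u_0}\bigr).\]
When homotopy colimits are formed with mapping cylinders, this is an isomorphism of doubly filtered simplicial sets commuting with \(I\), \(J\) and \(\Gamma\).
\end{enumerate}
\end{theorem}

Here is the idea. A knot lattice space \(X\) is a space with one height function \(h\) and an action of the infinite dihedral group \(D=\langle I,J\rangle\). Let \(c\) and \(\xi\) be the actions of the core and cocore of the two-handle on the \(\Spinc\) structures \(s\) of the surgery cobordism, and let \(g(s)\) be the grading shift. The output of surgery is the mapping torus of \((x,s)\mapsto(\Gamma x,cs)\), with
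\[h'(x,s)=h(x)+g(s),\qquad I'(x,s)=(Ix,\bar s),\qquad \Gamma'(x,s)=(x,\xi s).\]
Every level set of this mapping torus is glued from level sets of \(X\), in a pattern that does not depend on \(X\). The pattern is a poset on which \(D\) acts strictly. A homotopy coherent input can be pulled back to this poset and pushed forward again, and the result inherits the symmetry.

The proof in \cite{NC} builds three functors in succession. It fills in coherent squares edge by edge to get \(I'\), and then extends and lifts the result to get \(J'\). Its quasi-categories are set up with marked simplicial sets, Reedy structures and a model category of equivariant simplicial sets. We replace all of this by Lemma~\ref{lem:free} and the commutative diagram \eqref{eq:main}. No result of \cite{NC} is used. We do not repeat the genus computations that \cite{NC} makes with the formula.

Several ingredients come from earlier work. Slicing the lattice in the \(v_0\) direction is due to Ozsv\'ath, Stipsicz and Szab\'o \cite[Section 5]{OSS}, and is done for spaces in \cite{NC} and \cite{AJP}. Proposition~\ref{prop:lattice} is a coordinate-free version of that argument. The idea of defining half of the surgery diagram as the mirror image of the other half is in \cite[Section 6.3]{NC}. Our indexing shape \(M\) is an analogue for spaces of Zemke's surgery algebra \cite{ZemBordered}, and its symmetry is an analogue of the elliptic involution of that algebra (see \cite{HMSZ}). The corresponding formulas in Floer theory are due to Hedden and Levine \cite{HL} and to Hendricks, Hom, Stoffregen and Zemke \cite{HHSZ1,HHSZ2}. What we add is the dihedral poset of Section~\ref{subsec:dihedral} and the correspondence of Section~\ref{subsec:corr}.

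Sections~\ref{sec:diagrams} and~\ref{sec:top} collect standard background. Section~\ref{sec:cats} describes the quasi-categories as categories of diagrams. Section~\ref{sec:functors} proves part (1) of the theorem, Section~\ref{sec:lattice} proves part (2), and Section~\ref{sec:example} checks our conventions on an example.

\section{Models for homotopy coherent diagrams}\label{sec:diagrams}

We identify categories with their nerves. For a simplicial set \(A\), let \(\Fun(A)\) be the quasi-category of functors from \(A\) to the quasi-category of spaces. We use three standard facts from \cite{HTT}.

\begin{itemize}
\item[(F1)] The Joyal model structure is cartesian, and its cofibrations are the monomorphisms. Thus for \(A\subset B\) and a quasi-category \(\Cc\), restriction \(\Fun(B,\Cc)\to\Fun(A,\Cc)\) is a fibration, and is a trivial fibration if \(A\subset B\) is a categorical equivalence \cite[2.2.5.1, 2.2.5.4]{HTT}.

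\item[(F2)] For a functor \(\pi\colon A\to B\) of small categories, \(\pi^*\colon\Fun(B)\to\Fun(A)\) has a left adjoint \(\pi_!\). If \(\pi\) is a Grothendieck opfibration, then a map \(F\to\pi^*Z\) exhibits \(Z\) as \(\pi_!F\) exactly when \(\colim_{\pi^{-1}(b)}F\to Z(b)\) is an equivalence for all \(b\) \cite[4.3.3.7, 4.3.3.10]{HTT}.

\item[(F3)] For a small category \(A\), the projective model structure on ordinary diagrams of simplicial sets presents \(\Fun(A)\). The ordinary colimit of a projectively cofibrant diagram is its colimit in spaces \cite[4.2.4.1, 4.2.4.4]{HTT}.
\end{itemize}

For a group \(H\), let \(EH\) be the groupoid with object set \(H\) and one morphism between any two objects. If \(H\) acts on \(A\), put \(A_{hH}=(EH\times A)/H\), which contains \(A=\{1\}\times A\). Then \(\Fun(A_{hH})=\Fun(EH,\Fun(A))^H\) is the quasi-category of coherently \(H\)-equivariant diagrams on \(A\). If \(A\) is a poset, then \(A_{hH}\) is an ordinary category with the same objects. Its morphisms \(x\to y\) are \emph{labelled} by the \(d\in H\) for which \(A\) has an arrow \(dx\to y\), and labels multiply under composition.

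Let \(\Lambda\) be the poset \(1\leftarrow0\rightarrow2\). For maps \(u,v\colon A\to B\) of simplicial sets, put
\[\Cyl(u,v)=\bigl((A\times\Lambda)\sqcup B\bigr)\big/\bigl((a,1)\sim u(a),\ (a,2)\sim v(a)\bigr).\]
We will use the following observation three times.
\begin{itemize}
\item[(\(*\))] Let \(j\) and \(\iota\) be involutions of \(A\) and \(B\) with \(v=\iota uj\). Then \(j\), \(\iota\) and the reflection of \(\Lambda\) define an involution of \(\Cyl(u,v)\).
\end{itemize}

\section{Background on the surgery cobordism}\label{sec:top}

For \(t\in\Spinc(Y)\), let \(\gr(t)\subset\mathbb{Q}\) be the coset of \(2\Z\) containing \((c_1^2-\sigma)/4\) for any \(\Spinc\) four-manifold bounded by \((Y,t)\). Note that \(\gr(\bar t)=\gr(t)\).

Let \(W\colon Y\to Y'\) be the two-handle cobordism, with core \(C\) and cocore \(C^*\). For \(s\in\Spinc(W)\) put
\[cs=s+\PD[C],\quad \xi s=s+\PD[C^*],\quad \iota s=\bar s,\quad g(s)=\frac{c_1(s)^2-\sigma(W)}{4}.\]
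The maps \(c\) and \(\xi\) commute, and conjugation by \(\iota\) inverts both. The core misses \(Y'\) and the cocore misses \(Y\). We can therefore orient \(C\), \(C^*\) and \(\mu\) so that \(C\cdot C^*=1\) and
\begin{equation}\label{eq:restrict}
\begin{aligned}
(cs)|_Y&=s|_Y+[K], & (\xi s)|_Y&=s|_Y,\\
(cs)|_{Y'}&=s|_{Y'}, & (\xi s)|_{Y'}&=s|_{Y'}+[\mu].
\end{aligned}
\end{equation}
Since \(c_1^2\) and \(\sigma\) add under gluing along rational homology spheres, and \(c_1(\bar s)=-c_1(s)\),
\begin{equation}\label{eq:grading}
\gr(s|_{Y'})=\gr(s|_Y)+g(s),\qquad g(\bar s)=g(s).
\end{equation}
The group \(H^2(W,Y')\cong\Z\) is generated by \(\PD[C]\), and
\[0\to H^2(W,Y')\to H^2(W)\to H^2(Y')\to0\]
is exact. So each fiber of \(\Spinc(W)\to\Spinc(Y')\) is a single free orbit of \(c\).

Coordinates are needed only to recognize the usual formula. Let \(\Sigma\in H_2(W;\mathbb{Q})\) be the core capped off in \(Y\), and put \(r=\Sigma^2\). In \cite{NC}, \(s\) is recorded as the pair \((t,i)\) with \(t=s|_Y\) and \(2i=c_1(s)(\Sigma)+r\). The maps \(c,\xi,\iota\) send \(i\) to \(i+r\), \(i+1\) and \(r-i\). Also \(c_1(s)^2=(2i-r)^2/r\), so \(g(cs)=g(s)+2i\).

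\section{Quasi-categories for the knot data}\label{sec:cats}

\subsection{Filtrations, flip maps and involutions}

Define posets of filtration levels by
\begin{align*}
P&=\{(t,a): t\in\Spinc(Y),\ a\in\gr(t)\},\\
Q&=\{(t,a,b): t\in\Spinc(Y),\ a\in\gr(t),\ b\in\gr(t+[K])\}.
\end{align*}
Arrows fix \(t\) and weakly lower the levels. Filtered and doubly filtered spaces are the objects of \(\Fun(P)\) and \(\Fun(Q)\). There are projections and involutions
\begin{align*}
p_1(t,a,b)&=(t,a), & \iota(t,a)&=(\bar t,a),\\
p_2(t,a,b)&=(t+[K],b), & j(t,a,b)&=(\overline{t+[K]},b,a),
\end{align*}
with \(p_2=\iota p_1j\). Through \((p_1,p_2)\) we regard \(Q\) as a subposet of \(P\times P\), and then \(j(x,y)=(\iota y,\iota x)\). The functors \(p_{1!}\) and \(p_{2!}\) each forget one filtration.

\begin{definition}\label{def:cats}
The quasi-category \(\Cc^{\Gamma}_{Y,K}\) consists of the objects \(X\in\Fun(Q)\) with a map \(\Gamma\colon p_{2!}X\to p_{1!}X\), which need not be an equivalence. The quasi-category \(\Cc^{\Jk}_{Y,K}\) is the homotopy pullback of
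\[\Fun(Q_{hC_2})\xrightarrow{\ X\mapsto p_{1!}(X|_Q)\ }\Fun(P)\longleftarrow\Fun(P_{hC_2}).\]
An object is thus a doubly filtered space \(X\) with a coherent involution \(J\colon X\to j^*X\), together with a coherent involution \(I\) of \(B\simeq p_{1!}X\). The functor \(\Fc\) sends it to \(X\) with the flip map
\[p_{2!}X\xrightarrow{\ J\ }p_{2!}j^*X=\iota^*p_{1!}X\xrightarrow{\ I\ }p_{1!}X.\]
\end{definition}

\begin{remark}\label{rem:same}
These are the quasi-categories of \cite[Section 5]{NC}. The model categories used there present \(\Fun(P)\) and \(\Fun(Q)\) by (F3). The strict pullbacks used there are taken along restriction maps, so they are homotopy pullbacks by (F1). Finally, an involutive object in \cite{NC} also records a composite of \(I\) and \(J\), as an extension from \(EC_2\vee EC_2\) to the contractible groupoid on three objects. That inclusion is a categorical equivalence, since both sides are equivalent to a point. By (F1), forgetting the extension is a trivial fibration.
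\end{remark}

\subsection{One shape for the flip map and the involutions}

Put \(M=\Cyl(p_1,p_2)\), with the action of \(C_2\) given by (\(*\)). A diagram on \(M\) consists of a diagram \(X\) on \(Q\), a diagram \(B\) on \(P\), and maps \(u_1\colon X\to p_1^*B\) and \(u_2\colon X\to p_2^*B\). The involution exchanges the two halves of the cylinder, so an equivariant diagram is freely determined by one half.

\begin{lemma}\label{lem:free}
Let \(\Cc\) be a quasi-category. Restriction is a trivial fibration from \(\Fun(M_{hC_2},\Cc)\) to the quasi-category of triples
\[X\colon Q_{hC_2}\to\Cc,\qquad B\colon P_{hC_2}\to\Cc,\qquad u_1\colon X|_Q\to p_1^*(B|_P).\]
The remaining map \(u_2\) is naturally homotopic to the composite
\begin{equation}\label{eq:u2}
X\xrightarrow{\ J\ }j^*X\xrightarrow{\ j^*u_1\ }j^*p_1^*B=p_2^*\iota^*B\xrightarrow{\ I\ }p_2^*B.
\end{equation}
\end{lemma}

\begin{proof}
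Equivariantly, \(M\) is obtained from \(Q\sqcup P\) by attaching \(C_2\times Q\times\Delta^1\) along \(C_2\times Q\times\partial\Delta^1\). So \(M_{hC_2}\) is obtained from \(Q_{hC_2}\sqcup P_{hC_2}\) by attaching \(EC_2\times Q\times\Delta^1\) along \(EC_2\times Q\times\partial\Delta^1\). A triple is a diagram on the subcomplex in which only \(\{1\}\times Q\times\Delta^1\) is attached. The inclusion of this subcomplex is a pushout of the pushout-product of \(\{1\}\subset EC_2\) with \(Q\times\partial\Delta^1\subset Q\times\Delta^1\). Since \(\{1\}\subset EC_2\) is an equivalence of categories, (F1) gives the first claim.

Over the other object of \(EC_2\), the attached cylinder is \(j^*u_2\). The arrow joining the two objects therefore gives a square \(j^*u_2\circ J\simeq I\circ u_1\), natural in the diagram. Apply \(j^*\) and use \(J^2\simeq\id\).
\end{proof}

Call a diagram of spaces on \(M\) or \(M_{hC_2}\) \emph{exhaustive} if the adjoint \(p_{1!}X\to B\) of \(u_1\) is an equivalence.

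\begin{proposition}\label{prop:shape}
The quasi-categories \(\Cc^{\Gamma}_{Y,K}\) and \(\Cc^{\Jk}_{Y,K}\) are equivalent to the full subcategories of exhaustive diagrams in \(\Fun(M)\) and \(\Fun(M_{hC_2})\). The functor \(\Fc\) corresponds to restriction along \(M\subset M_{hC_2}\).
\end{proposition}

\begin{proof}
By adjunction, an exhaustive diagram on \(M\) is a pair \(X,B\) with an equivalence \(p_{1!}X\to B\) and a map \(p_{2!}X\to B\). This is an object of \(\Cc^{\Gamma}_{Y,K}\). In the same way, the exhaustive triples of Lemma~\ref{lem:free} form the homotopy pullback \(\Cc^{\Jk}_{Y,K}\). The adjoint of \eqref{eq:u2} is the flip map in Definition~\ref{def:cats}.
\end{proof}

\subsection{Dihedral diagrams}\label{subsec:dihedral}

We now give a way to produce diagrams on \(M_{hC_2}\). Let
\[D=\langle\xi,\iota\mid\iota^2=(\iota\xi)^2=1\rangle,\qquad \Z=\langle\xi\rangle\subset D.\]
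Let \(R\) be the set of pairs \((t,f)\), where \(t\in\Spinc(Y)\) and \(f\) is a function on the integers with \(f(k)\in\gr(t+k[K])\cup\{-\infty\}\). We require the support \(\{k:f(k)\neq-\infty\}\) to be finite and nonempty. There is an arrow \((t,f)\to(t,f')\) when \(f\geq f'\). One should read \(f\) as the list of conditions \(h(\Gamma^kx)\geq f(k)\). The group \(D\) acts on this poset by
\[\xi(t,f)=\bigl(t+[K],\ k\mapsto f(k+1)\bigr),\qquad \iota(t,f)=\bigl(\bar t,\ k\mapsto f(-k)\bigr).\]

The elements with support \(\{0\}\) form \(P\), with its involution \(\iota\). Those with support \(\{0,1\}\) form \(Q\), and \(\iota\xi\) acts on them as \(j\). This gives functors \(P_{hC_2}\to R_{hD}\) and \(Q_{hC_2}\to R_{hD}\). The arrows \(z\to p_1z\) of \(R\) give a transformation \(u_1\) with label \(1\). By Lemma~\ref{lem:free} for \(\Cc=R_{hD}\), this triple extends to a map
\[e\colon M_{hC_2}\to R_{hD}.\]
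By \eqref{eq:u2}, the label of \(u_2\) is \(\iota\cdot\iota\xi=\xi\). Hence \(e\) restricts to a map \(M\to R_{h\Z}\).

\section{The surgery functors}\label{sec:functors}

Primes denote the objects of Section~\ref{sec:cats} for the pair \((Y',\mu)\).

\subsection{A correspondence of filtration levels}\label{subsec:corr}

Let \(\widetilde R\) be the poset of pairs \((s,f)\) with \(s\in\Spinc(W)\) and \((s|_{Y'},f)\in R'\), where arrows fix \(s\) and weakly lower \(f\). Let \(\xi\) and \(\iota\) act on both entries, and let \(c\) act on \(s\) alone. These actions are defined by \eqref{eq:restrict}. As before, \(c\) commutes with \(\xi\) and \(c\iota c=\iota\). Define
\begin{equation}\label{eq:beta}
\beta(s,f)=\Bigl(s|_Y,\ \max_k\bigl(f(k)-g(\xi^ks)\bigr)\Bigr),\qquad \alpha=(\beta,\beta c).
\end{equation}

\begin{lemma}\label{lem:beta}
These are maps of posets \(\beta\colon\widetilde R\to P\) and \(\alpha\colon\widetilde R\to Q\), and
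\[\beta\xi=\beta,\qquad\alpha\xi=\alpha,\qquad\beta\iota=\iota\beta,\qquad\alpha\iota c=j\alpha.\]
\end{lemma}

\begin{proof}
By \eqref{eq:restrict} and \eqref{eq:grading}, every finite term of the maximum lies in \(\gr(s|_Y)\), and \((cs)|_Y=s|_Y+[K]\). So the maps land in \(P\) and \(Q\), and they are clearly monotone. Replacing \(k\) by \(k+1\) gives \(\beta\xi=\beta\), and hence \(\alpha\xi=\alpha\). Replacing \(k\) by \(-k\) gives \(\beta\iota=\iota\beta\), because \(g(\xi^k\bar s)=g(\xi^{-k}s)\). Finally,
\[\alpha\iota c=(\beta\iota c,\beta c\iota c)=(\iota\beta c,\iota\beta)=j\alpha.\qedhere\]
\end{proof}

Let \(L=\Cyl(\id,c)\) be the mapping torus of \(c\colon\widetilde R\to\widetilde R\). The group \(D\) acts on \(L\). Here \(\xi\) acts through \(\widetilde R\), and \(\iota\) acts by (\(*\)), applied to the involutions \(\iota c\) and \(\iota\). Consider the maps
\[M\xleftarrow{\ \varphi\ }L\xrightarrow{\ \pi\ }R',\]
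where \(\varphi\) is \(\alpha\times\id\) on \(\widetilde R\times\Lambda\) and \(\beta\) on \(\widetilde R\), and \(\pi\) sends \((s,f)\) to \((s|_{Y'},f)\) on both pieces. The map \(\pi\) is \(D\)-equivariant. By Lemma~\ref{lem:beta}, \(\varphi\) is equivariant for the quotient \(D\to D/\Z=C_2\). So we have a strictly commutative diagram of simplicial sets
\begin{equation}\label{eq:main}
\begin{tikzcd}
M\ar[d,hook] & L_{h\Z}\ar[l,"\varphi"']\ar[r,"\pi"]\ar[d,hook] & R'_{h\Z}\ar[d,hook] & M'\ar[l,"e"']\ar[d,hook]\\
M_{hC_2} & L_{hD}\ar[l,"\varphi"']\ar[r,"\pi"] & R'_{hD} & M'_{hC_2}.\ar[l,"e"']
\end{tikzcd}
\end{equation}

\subsection{The functors \(\XK\) and \(\XKI\)}

\begin{definition}
Let \(\XK\) and \(\XKI\) be the composite \(e^*\pi_!\varphi^*\), taken along the top and bottom rows of \eqref{eq:main} respectively.
\end{definition}

\begin{proposition}\label{prop:functors}
Both functors take values in exhaustive diagrams, and they commute with restriction up to natural equivalence. Hence they are functors between the quasi-categories of Theorem~\ref{thm:main}, and \(\Fc\circ\XKI\simeq\XK\circ\Fc\).
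\end{proposition}

\begin{proof}
Fix \(t'\in\Spinc(Y')\). The structures \(s\) over \(t'\) form one free orbit of \(c\), whose mapping torus is an infinite zigzag. The part of \(L\) over \(t'\) is the product of this zigzag with the part of \(R'\) over \(t'\). So \(L\) is a poset, and both maps \(\pi\) in \eqref{eq:main} are Grothendieck opfibrations with these same zigzags as fibers. (To lift a morphism with label \(d\), apply \(d\) and then lower \(f\).) By (F2), \(\pi_!\) commutes with restriction from the bottom row to the top row. So do \(\varphi^*\) and \(e^*\), because \eqref{eq:main} commutes.

Given an input \((X,B,u_1,u_2)\), write \(A_s(f)=X(\alpha(s,f))\) and \(B_s(f)=B(\beta(s,f))\), and let \(Z\) be its image under \(\pi_!\varphi^*\). By (F2), \(Z(t',f)\) is the colimit in spaces of
\begin{equation}\label{eq:zigzag}
\cdots\to B_s(f)\xleftarrow{u_1}A_s(f)\xrightarrow{u_2}B_{cs}(f)\xleftarrow{u_1}A_{cs}(f)\to\cdots.
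\end{equation}
The output \(e^*Z\) is exhaustive if \(\colim_{b\to-\infty}Z(t',a,b)\to Z(t',a)\) is an equivalence. For fixed \(s\) and \(a\), the term containing \(b\) does not affect the maxima in \eqref{eq:beta} once \(b\) is low enough. So the corresponding statement holds at each vertex of \eqref{eq:zigzag}, and colimits commute with colimits. The last claim now follows from Proposition~\ref{prop:shape}.
\end{proof}

\subsection{Recovering the usual formula}\label{subsec:formula}

It remains to recognize \eqref{eq:zigzag}. Write \(s=(t,i)\), and suppose first that \(f\) has support \(\{0\}\) and value \(a\). Since \(g(cs)=g(s)+2i\),
\[A_s(f)=X\bigl(t,\,a-g(s),\,a-g(s)-2i\bigr),\qquad B_s(f)=(p_{1!}X)\bigl(t,\,a-g(s)\bigr).\]
These are the filtered spaces \(A_{t,i}\) and \(B_{t,i}\) of \cite[Section 6.1]{NC}. If \(X\) is given by heights \((h_1,h_2)\), their heights are
\[\min\{h_1,h_2+2i\}+g(s)\qquad\text{and}\qquad h_1+g(s).\]
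The map \(u_1\) is the canonical map to \(p_{1!}X\), and \(u_2\) is the canonical map to \(p_{2!}X\) followed by \(\Gamma\). So on \(P'\) we get the surgery formula \(\mathbb{X}\) for the three-manifold.

If \(f=(a,b)\) has support \(\{0,1\}\), then the maximum in \eqref{eq:beta} imposes level \(a\) for the index \(i\) together with level \(b\) for the index \(i+1\). The new flip map has label \(\xi\), so it is the reindexing \(i\mapsto i+1\). This is the definition of the dual knot formula in \cite[Section 6.2]{NC}. Together with Proposition~\ref{prop:functors}, this proves Theorem~\ref{thm:main}(1).

The new involutions are also those of \cite[Section 6.3]{NC}. The element \(\iota\) reflects the zigzag, acting by \(J\colon A_{t,i}\to A_{\overline{t+[K]},-i}\) and \(I\colon B_{t,i}\to B_{\bar t,r-i}\). The new knot involution is the action of \(\iota\xi\).

\begin{remark}
One can arrange \(\Fc\circ\XKI=\XK\circ\Fc\) on the nose, as it is written in \cite{NC}. Indeed \(\Fc\) is a fibration, so the natural equivalence lifts to a replacement of \(\XKI\) by an equivalent functor. In our model \(\Fc\) is a fibration by (F1). In the model of \cite{NC} it is a composite of two base changes of restriction maps. The first forgets the extension in Remark~\ref{rem:same}, apart from the composite edge, and the second forgets \(I\) and \(J\).
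\end{remark}

\section{Verifying the formula for knot lattice spaces}\label{sec:lattice}

\subsection{Strict models and their mapping tori}

\begin{definition}
A \emph{strict model} for \((Y,K)\) is a simplicial set \(X=\coprod_tX^t\) with the following data.
\begin{enumerate}
\item An action of \(D\), in which \(\iota\) and \(\xi\) act by maps \(I\colon X^t\to X^{\bar t}\) and \(\Gamma\colon X^t\to X^{t+[K]}\).
\item An \(I\)-invariant height function \(h\) on simplices, with values in \(\gr(t)\) on \(X^t\), whose superlevel sets are simplicial subsets.
\end{enumerate}
\end{definition}

The level sets
\[X(t,f)=\{x\in X^t: h(\Gamma^kx)\geq f(k)\text{ for all }k\}\]
form an ordinary diagram on \(R_{hD}\). Its pullback along \(e\) is exhaustive, since \(X(t,a)\) is the increasing union of the \(X(t,a,b)\). In this way \(X\) is an object of \(\Cc^{\Jk}_{Y,K}\), with heights \((h,h\Gamma)\) and strict involutions \(I\) and \(J=I\Gamma\).

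Let \(\widetilde X=\coprod_{s\in\Spinc(W)}X^{s|_Y}\), with simplices written \((x,s)\), and form the mapping torus
\[\Tb(X)=\Cyl(\id,\Gamma\times c).\]
The simplices indexed by \(s\) are assigned to \(s|_{Y'}\). Give \((x,s)\in\widetilde X\) the height \(h(x)+g(s)\). Give each remaining simplex \(((x,s),\tau)\) of \(\widetilde X\times\Lambda\) the smaller of the heights of its two ends,
\begin{equation}\label{eq:height}
\min\{h(x)+g(s),\ h(\Gamma x)+g(cs)\}.
\end{equation}
Let \(\Gamma'\) act by \(\id\times\xi\). Let \(I'\) be given by (\(*\)), applied to the involutions \(J\times\iota c\) and \(I\times\iota\). By \eqref{eq:restrict} and \eqref{eq:grading}, \(\Tb(X)\) is a strict model for \((Y',\mu)\).

\begin{proposition}\label{prop:strict}
For a strict model \(X\), the level sets of \(\Tb(X)\) are the mapping cylinder models for the colimits of \eqref{eq:zigzag}, and \(\XKI(X)\simeq\Tb(X)\) in \(\Cc^{\Jk}_{Y',\mu}\).
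\end{proposition}

\begin{proof}
A simplex \((x,s)\) lies in the level set for \(f\) when \(h(x)+g(\xi^ks)\geq f(k)\) for all \(k\). By \eqref{eq:beta}, this says that \(x\in B_s(f)\). By \eqref{eq:height}, one of the remaining simplices lies in this level set when \(x\in B_s(f)\) and \(\Gamma x\in B_{cs}(f)\), that is, when \(x\in A_s(f)\). So \(\Tb(X)(t',f)\) is the union of the \(B_s(f)\) and the cylinders \(A_s(f)\times\Lambda\). This is the first claim.

For the second, we check that the usual comparison with the homotopy colimit is equivariant. The ordinary diagram \(F=\varphi^*X\) on \(L_{hD}\) has values \(A_s(f)\) and \(B_s(f)\). Define \(\widehat F\) by replacing \(A_s(f)\) with the subcomplex \(A_s(f)\times\{0\}\) of \(\Tb(X)(t',f)\), and \(B_s(f)\) with its union with the two adjacent half cylinders. Collapse and inclusion give strictly \(D\)-equivariant maps
\[F\longleftarrow\widehat F\longrightarrow\pi^*\Tb(X).\]
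The first is an objectwise weak equivalence. On each zigzag, \(\widehat F\) is projectively cofibrant, because the two maps into any sink are inclusions with disjoint images. Its colimit there is \(\Tb(X)(t',f)\). By (F2) and (F3), \(\pi_!F\simeq\pi_!\widehat F\simeq\Tb(X)\) in \(\Fun(R'_{hD})\). Now apply \(e^*\).
\end{proof}

\subsection{The knot lattice space}

Let \(G=G_{v_0}-v_0\), and let \(N_G\) be its plumbing, with boundary \(Y\). Each vertex of \(G\) represents a sphere in \(N_G\), and \(v_0\) represents a disk bounded by \(K\). They act on \(\Spinc(N_G)\) through their Poincar\'e duals. For \(\kappa\in\Spinc(N_G)\) and a set \(U\) of vertices of \(G\), the \emph{cube} \([\kappa,U]\) has vertices \(\kappa+\sum_{v\in U'}v\) for \(U'\subset U\). Its height is the minimum over these vertices of
\[h(\kappa)=\frac{c_1(\kappa)^2-\sigma(N_G)}{4}.\]
The cubes form a poset, with arrows from a cube to its faces. The knot lattice space \(\CFKI(G_{v_0})\) of \cite[Sections 7.1 and 7.2]{NC} is the nerve of this poset, where a chain has the height of its largest cube. It is a strict model, with \(I\) induced by conjugation and \(\Gamma\) by translation by \(v_0\).

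The graph \(G_{v_0}(n)_{u_0}\) is \(G_{v_0}(n)\) with a new unweighted vertex \(u_0\) joined only to \(v_0\).

\begin{proposition}\label{prop:lattice}
There is an isomorphism of strict models
\[\CFKI\bigl(G_{v_0}(n)_{u_0}\bigr)\cong\Tb\bigl(\CFKI(G_{v_0})\bigr).\]
\end{proposition}

\begin{proof}
The plumbing of \(G_{v_0}(n)\) is \(N_G\cup_YW\). Since \(H^1(Y;\Z)=0\), its \(\Spinc\) structures are the pairs \((\kappa,s)\) that agree on \(Y\). The sphere \(v_0\) is the union of the disk \(v_0\) and the core, and the disk \(u_0\) is the cocore. Therefore, for \(v\in G\),
\begin{gather*}
(\kappa,s)+v=(\kappa+v,s),\qquad(\kappa,s)+v_0=(\Gamma\kappa,cs),\qquad(\kappa,s)+u_0=(\kappa,\xi s),\\
\overline{(\kappa,s)}=(I\kappa,\bar s),\qquad h(\kappa,s)=h(\kappa)+g(s).
\end{gather*}
The last identity is the additivity of \(c_1^2\) and \(\sigma\).

Put \(X=\CFKI(G_{v_0})\). By the first identity, a cube not involving \(v_0\) is a pair \((\square,s)\), where \(\square\) is a cube for \(G\). Chains of such cubes form \(\widetilde X\). By the second, every other cube is a prism from some \((\square,s)\) to \((\Gamma\square,cs)\). Its poset of faces is the product of the poset of faces of \(\square\) with \(\Lambda\). So the chains that start at a prism are exactly the simplices of \(\widetilde X\times\Lambda\) outside the two ends. This identifies the nerve with \(\Tb(X)\).

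The last identity matches the heights on \(\widetilde X\). It also gives \eqref{eq:height}, since the vertices of a prism are those of its two ends. The remaining two identities match \(\Gamma'\) and \(I'\) on lattice points. They then match on all cubes, since a cube is determined by its vertices.
\end{proof}

Propositions~\ref{prop:strict} and~\ref{prop:lattice} prove Theorem~\ref{thm:main}(2). Applying \(\Fc\) gives the corresponding statement for \(\XK\), and restricting to \(P'\) gives the one for the lattice space of \(Y'\).

\section{An example}\label{sec:example}

Let \(X=\Lambda\), with height \(0\) at the vertex \(1\) and height \(-2\) elsewhere. Let \(I\) be the identity and \(J\) the reflection. As a doubly filtered space, this is the small model for the trefoil in \cite[Section 8.3]{NC}. For \(r=-2\), the grading shift at index \(i\) is \(g(i)=\frac14-\frac12(i+1)^2\).

In \(\Tb(X)\), the copy of \(X\) at index \(i\) contracts to a point with heights \((g(i),g(i+1))\). For \(i=0\) and \(i=-2\) these are \((-\frac14,-\frac74)\) and \((-\frac14,\frac14)\). By \eqref{eq:height}, the middle slice of the cylinder joining these two copies has heights \((-\frac94,-\frac74)\) at the vertex \(1\) and \((-\frac94,-\frac{15}4)\) elsewhere, so it contracts to that vertex. This piece of \(\Tb(X)\) is therefore equivalent to an edge with heights \((-\frac94,-\frac74)\) joining the two points. It is the doubly filtered segment found for the \(\Spinc\) structure \([0]\) in \cite[Section 9.2]{NC}.

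\end{document}
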